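\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Local strong holomorphic Morse inequalities]{Local Strong Holomorphic Morse Inequalities and K\"ahler Manifolds of Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong holomorphic Morse inequalities of a local kind, valid in every degree and on every complex manifold. They compare two ordered metrics on a line bundle and involve only the set where the metrics differ. We deduce that Demailly's lower bound for the number of holomorphic sections holds on every complete K\"ahler manifold of finite volume, for the adjoint powers of any line bundle whose curvature is bounded from above. No positivity, spectral gap or bounded geometry is assumed at infinity. More precisely, Berman's local inequality for the Bergman kernel is an asymptotic equality outside a set whose curvature mass is at most that of the set of index one. We also obtain Morse inequalities for differences of plurisubharmonic weights, and for some transcendental classes on non-K\"ahler manifolds.
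\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a holomorphic line bundle over a connected complex manifold $X$ of dimension $n$, with a smooth hermitian metric $e^{-\phi}$. Its curvature form is $\theta=dd^c\phi$, where $dd^c=\frac{i}{2\pi}\partial\db$. Given a real $(1,1)$-form $\alpha$, write $X(\alpha,q)$ for the set where $\alpha$ is non-degenerate of index $q$, and put
\[
\mu_q(\alpha):=\frac{(-1)^q}{n!}\,1_{X(\alpha,q)}\,\alpha^n .
\]
The density of this positive measure is a continuous function of $\alpha$. Let $H_k$ be the Hilbert space of square integrable holomorphic $n$-forms with values in $L^k$. For compact $X$, Demailly's strong Morse inequality of degree one \cite{D85} gives
\begin{equation}\label{eq:demailly}
\liminf_k k^{-n}\dim H_k\ \geq\ \int_X\mu_0(\theta)-\int_X\mu_1(\theta).
\end{equation}
This is the Morse inequality that produces sections, and most applications of the theory rest on it.

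The \emph{weak} Morse inequalities do not need compactness. Berman \cite{Be04} showed that they come from pointwise estimates which hold on any manifold. In degree zero, let $B_k=\sum_j i^{n^2}s_j\wedge\overline{s_j}\,e^{-k\phi}$ be the Bergman measure, where $\{s_j\}$ is an orthonormal basis of $H_k$. Then
\begin{equation}\label{eq:berman}
\limsup_k k^{-n}B_k\leq\mu_0(\theta)\quad\text{at every point of }X.
\end{equation}
His treatment of the \emph{strong} inequalities, and of the case of equality in \eqref{eq:berman}, is confined to compact manifolds.

Non-compact versions of \eqref{eq:demailly} were proved by Nadel and Tsuji \cite{NT}, for use in the compactification of K\"ahler manifolds of finite volume, and by Bouche \cite{Bo}, Marinescu \cite{Ma} and Berman \cite{Be05} under convexity or concavity conditions. The general theory is in \cite[Chapter 3]{MM}. Apart from the case of coverings, it depends on a spectral gap at infinity for $(0,1)$-forms, the so-called fundamental estimate. On a complete manifold this estimate is obtained by assuming that $L$ is uniformly positive outside a compact set. Without such a gap there may be infinitely many harmonic $(0,1)$-forms, and the usual count of dimensions gives nothing.

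In this paper we localize the strong inequalities and use the local version to dispense with the gap.

\subsection{Statement of the main results}

In the first theorem nothing is assumed about $X$, or about $\theta$ away from the support of $\psi$.

\begin{thm}\label{thm:local}
Let $X$ be any complex manifold, let $\psi\geq0$ be a smooth function with compact support, and put $G=\{\psi>0\}$. Then, for every $q\geq 0$,
\[
\sum_{j=0}^{q}(-1)^{q-j}\int_G\bigl(\mu_j(\theta)+\mu_{j-1}(\theta+dd^c\psi)\bigr)\ \geq\ 0,
\]
where $\mu_{-1}=0$.
\end{thm}

The main result is the following global consequence.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be a complete K\"ahler manifold of finite volume, and suppose that $\theta\leq C\omega$ for some constant $C$. Then
\[
\lim_k k^{-n}B_k=\mu_0(\theta)
\]
at every point outside a measurable set $N\subset X(\theta,0)$ which satisfies
\[
\int_N\mu_0(\theta)\leq\int_X\mu_1(\theta).
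\]
In particular Demailly's inequality \eqref{eq:demailly} holds. If its right hand side is positive, then $L$ has a singular metric with curvature at least $\ve\omega$ for some $\ve>0$, and $X$ carries $n$ algebraically independent meromorphic functions.
\end{thm}

There is no condition on the curvature or injectivity radius of $\omega$, or on the topology of $X$. The form $\theta$ need not be bounded from below, and it may degenerate and change signature arbitrarily far out. When $X(\theta,1)$ is empty, the theorem says that $k^{-n}B_k\to\mu_0(\theta)$ almost everywhere. The last assertion is a criterion of Grauert--Riemenschneider type. Finite volume cannot be omitted (Remark \ref{rem:example}).

Applied to a Zariski open set, the theorem gives a Morse inequality for singular metrics.

\begin{cor}\label{cor:sing}
Let $L$ be a line bundle over a compact K\"ahler manifold $Y$, and let $X$ be the complement of a proper analytic subset. Let $\phi$ be a smooth metric on $L|_X$ whose local weights are locally bounded from above on $Y$. Suppose that $dd^c\phi\leq T$ on $X$, where $T$ is a closed positive current on $Y$ that is smooth on $X$. Then
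\[
\operatorname{vol}(L)\geq\int_{X(\theta,0)\cup X(\theta,1)}\theta^n .
\]
\end{cor}

The singular inequalities of Bonavero \cite{Bon} and Boucksom \cite{Bou} concern quasi-plurisubharmonic weights. The corollary allows a difference of two such weights, smooth on $X$ and otherwise arbitrary, as long as the difference is bounded from above.

It is conjectured in \cite[Conjecture 10.1]{BDPP} that \eqref{eq:demailly} has an analogue for all closed real $(1,1)$-forms on compact complex manifolds. For differences of nef classes this was proved by Witt Nystr\"om \cite{WN} on projective manifolds and by Tosatti \cite{To} on K\"ahler manifolds. Liu, Ma, Marinescu and Qin \cite{LMMQ} treat arbitrary forms on projective manifolds, on K\"ahler threefolds and, under a non-vanishing hypothesis, on all K\"ahler manifolds. Theorem \ref{thm:local} gives a case that requires neither a K\"ahler metric nor a rational class.

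\begin{thm}\label{thm:trans}
Let $\alpha$ be a smooth closed real $(1,1)$-form on a compact complex manifold $X$. Suppose that $\alpha\geq0$ outside a compact subset of some Stein open set. Then for every smooth function $f$
\[
\int_X\mu_0(\alpha)-\int_X\mu_1(\alpha)\leq\int_X\mu_0(\alpha+dd^cf).
\]
If the left hand side is positive, the Bott--Chern class of $\alpha$ contains a positive current.
\end{thm}

This falls short of the conjecture, which remains open on general compact complex manifolds. It also predicts a K\"ahler current, which we do not construct.

\begin{notation}
For a smooth real $(1,1)$-form $\gamma$, a function $u$ is called $\gamma$-psh if it is quasi-plurisubharmonic and $\gamma+dd^cu\geq0$. We write $\omega_u=\omega+dd^cu$. The Bedford--Taylor calculus for bounded functions is used freely; see \cite{GZ}.
\end{notation}

\subsection{A sketch of the proofs}

Since $\psi\geq0$, the identity map from the Dolbeault complex with weight $k\phi$ to the one with weight $k(\phi+\psi)$ has norm at most one. Its mapping cone is an exact complex. Where $\psi=0$ the map is an isometry, so the Laplacian of the cone has a spectral gap there, whatever the geometry may be. Where $\psi>0$ the map is exponentially small, and the low spectrum of the cone consists of the low spectra of the two complexes. Theorem \ref{thm:local} is the strong Morse inequality for this cone.

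The construction is in the spirit of the relative index theorem of Gromov and Lawson \cite{GL}. The idea that the sign of $\psi$ permits a comparison of two spectral counts appears in \cite{LMMQ}, in degree one and on compact K\"ahler manifolds.

For Theorem \ref{thm:main} we do not count sections directly. The local inequality says that raising the weight on a compact set can never bring the total mass of $\mu_0$ below the right hand side of \eqref{eq:demailly}. Finite volume makes this statement stable when $\theta$ is replaced by $\theta-\ve\omega$. We then raise the weight by a large constant on most of $X$, and use Perron's method to remove as much of $\mu_0$ as possible. What remains lies on a contact set. In the limit we obtain a function $u\leq0$ with $\theta+dd^cu\geq\ve\omega$ that vanishes on a set of almost the predicted mass. At almost every point of this set, H\"ormander's estimate gives sections with the optimal peak.

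\section{The local strong Morse inequalities}

Fix any hermitian metric on $X$. For a smoothly bounded open set $\Omega\Subset X$, consider the $\db$-Laplacian on $L^k$-valued $(0,q)$-forms on $\Omega$ with Dirichlet boundary conditions. Let $N_k^q(\Omega,\phi,\lambda)$ be the number of its eigenvalues that are at most $\lambda k$. We use Demailly's spectral asymptotics (\cite{D85}, \cite[Section 3.2]{MM}):
\begin{equation}\label{eq:weyl}
\lim_{\lambda\downarrow0}\liminf_k\frac{N^q_k(\Omega,\phi,\lambda)}{k^n}
=\lim_{\lambda\downarrow0}\limsup_k\frac{N^q_k(\Omega,\phi,\lambda)}{k^n}
=\int_\Omega\mu_q(\theta).
\end{equation}

Let $\mathcal C^q$ be the Hilbert space of pairs $c=(a,b)$ of $L^k$-valued forms on $X$, of types $(0,q)$ and $(0,q-1)$, with norm
\[
\|c\|^2=\|a\|^2_{k\phi}+\|b\|^2_{k(\phi+\psi)}.
\]
For fixed $k$ the two weights give equivalent norms. Let $\db$ be the maximal closed extension, and for $\kappa>0$ define
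\[
D_0(a,b)=(\db a,-\db b),\qquad J(a,b)=(0,a),\qquad D=D_0+\kappa J .
\]
Then $D$ is closed and $D^2=0$. The complex $(\mathcal C^\bullet,D)$ is exact, because $D(a,b)=0$ implies $(a,b)=D(b/\kappa,0)$. Since $J$ is bounded, the quadratic forms
\[
Q(c)=\|Dc\|^2+\|D^*c\|^2,\qquad Q_0(c)=\|D_0c\|^2+\|D_0^*c\|^2
\]
have the same domain.

\begin{lem}\label{lem:cone}
Let $c$ be in this domain. Then
\begin{equation}\label{eq:close}
\bigl|Q(c)^{1/2}-Q_0(c)^{1/2}\bigr|\leq\kappa\,\|e^{-k\psi/2}c\|.
\end{equation}
If $c$ vanishes near $\supp\psi$, then
\begin{equation}\label{eq:gap}
Q(c)=Q_0(c)+\kappa^2\|c\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The adjoint of $J$ is $J^*(a,b)=(e^{-k\psi}b,0)$. Hence
\[
\|Jc\|^2+\|J^*c\|^2=\|e^{-k\psi/2}c\|^2,
\]
and \eqref{eq:close} is the triangle inequality. If $c$ vanishes near $\supp\psi$, the two weights agree on its support. The mixed terms in $Q(c)$ then add up to
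\[
2\kappa\operatorname{Re}\bigl(\langle\db^*a,b\rangle-\langle\db b,a\rangle\bigr).
\]
This is zero, since $a$ is in the domain of the Hilbert space adjoint $\db^*$ and $b$ is in the domain of $\db$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume first that $\partial G$ has measure zero. Fix $0<\ve\leq1/4$ and take $\kappa=\ve\sqrt k$. Let $E^q\subset\mathcal C^q$ be the spectral subspace of $DD^*+D^*D$ for the interval $[0,\ve^4k]$. The spectral projections commute with $D$, so $(E^\bullet,D)$ is an exact complex. Put
\[
\mathcal N^q(\Omega,\lambda)=N^q_k(\Omega,\phi,\lambda)+N_k^{q-1}(\Omega,\phi+\psi,\lambda).
\]
This is the counting function of $Q_0$ with Dirichlet conditions on $\Omega$. Choose smoothly bounded open sets $\Omega'\Subset G\Subset\Omega\Subset X$. We claim that, for large $k$,
\begin{equation}\label{eq:count}
\mathcal N^q(\Omega',\ve^4/4)\leq\dim E^q\leq\mathcal N^q(\Omega,16\ve^2).
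\end{equation}

For $c$ supported in $\overline{\Omega'}$, the right hand side of \eqref{eq:close} is exponentially small relative to $\|c\|$. The first inequality therefore follows from the min-max principle.

For the second, choose $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline G$. Multiplication by $\chi$ preserves the domain of $Q$, and its commutators with $D$ and $D^*$ are bounded independently of $k$. So, for $c\in E^q$, both $Q(\chi c)^{1/2}$ and $Q((1-\chi)c)^{1/2}$ are at most $(\ve^2\sqrt k+C)\|c\|$. For large $k$, \eqref{eq:gap} gives
\[
\|(1-\chi)c\|\leq2\ve\|c\|,\qquad\text{hence}\qquad\|c\|\leq2\|\chi c\|.
\]
Now \eqref{eq:close} and $\psi\geq0$ give
\[
Q_0(\chi c)^{1/2}\leq(\ve^2\sqrt k+C+\ve\sqrt k)\|c\|\leq4\ve\sqrt k\,\|\chi c\|.
\]
By interior elliptic regularity, $\chi c$ belongs to the Dirichlet form domain on $\Omega$. The map $c\mapsto\chi c$ is injective on $E^q$, so min-max proves the second inequality in \eqref{eq:count}.

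Thus $E^\bullet$ is an exact complex of finite dimensional spaces, and
\[
\sum_{j=0}^q(-1)^{q-j}\dim E^j=\dim D(E^q)\geq0 .
\]
Insert \eqref{eq:count}, divide by $k^n$, and let $k\to\infty$ and then $\ve\to0$, using \eqref{eq:weyl}. Finally let $\Omega'$ increase to $G$ and $\Omega$ decrease to $\overline G$. This proves the theorem when $\partial G$ has measure zero.

In general, choose a smooth function $p$ on $\mathbb R$ with $p=0$ on $(-\infty,1]$, $p>0$ on $(1,\infty)$ and $p'=1$ on $[2,\infty)$. The case just proved applies to $\psi_\delta=\delta\,p(\psi/\delta)$ for all but countably many $\delta>0$. Since $\psi$ is smooth, non-negative and compactly supported, $|d\psi|^2\leq C\psi$. The forms $dd^c\psi_\delta$ are therefore uniformly bounded. They converge pointwise to $dd^c\psi$ on $G$, and dominated convergence completes the proof.
\end{proof}

We have $dd^c\psi=0$ almost everywhere outside $G$. Hence the case $q=1$ implies
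\begin{equation}\label{eq:q1}
\int_X\mu_0(\theta)\leq\int_X\mu_0(\theta+dd^c\psi)+\int_X\mu_1(\theta).
\end{equation}

\section{Envelopes and cut-off functions}

In this section and the next, $(X,\omega)$ is a complete K\"ahler manifold with $V:=\int_X\omega^n<\infty$. We begin with a local observation.

\begin{lem}\label{lem:contact}
Let $u\leq0$ be quasi-plurisubharmonic near $0\in\C^n$. Suppose that $u(0)=0$ and that $0$ is a density point of $\{u=0\}$. Then $r^{-2}u(r\,\cdot)\to0$ in $L^1_{loc}(\C^n)$ as $r\to0$. In particular the second derivatives at $0$ of the standard mollifications $u*\varrho_r$ tend to zero.
\end{lem}

\begin{proof}
For a fixed constant $C$, the functions $r^{-2}u(rz)+C|z|^2$ are plurisubharmonic, locally uniformly bounded from above, and zero at the origin. So they form a relatively compact family in $L^1_{loc}$. By the density assumption, $r^{-2}u(r\,\cdot)\to0$ locally in measure.
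\end{proof}

Part (i) of the next lemma is known on compact manifolds \cite{Be09,DT}, and its proof follows the same lines. Part (ii) is Richberg's gluing construction, with attention to second derivatives.

\begin{lem}\label{lem:env}
Let $f\geq0$ be smooth with compact support. Let $w$ be the largest $\omega$-psh function with $w\leq f$, and put $\Gamma=\{w=f\}$. Then $w$ is continuous and $0\leq w\leq f$. Moreover:
\begin{enumerate}
\item[(i)] $\omega_w^n=1_\Gamma\,\omega_f^n$, and this measure has mass $V$.
\item[(ii)] There are smooth $\omega$-psh functions $w_l$ with $0\leq w_l\leq w$, such that $w_l\to w$ uniformly and $dd^cw_l\to dd^cf$ almost everywhere on $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
The zero function competes in the envelope, so $0\leq w\leq f$. By \cite[Theorem 2]{BK}, on any relatively compact open set the bounded function $w$ is the decreasing limit of smooth $(1+\ve_l)\omega$-psh functions $g_l$, with $\ve_l\downarrow0$. Given $\delta>0$, Dini's lemma gives $g_l<f+\delta$ on a compact neighbourhood of $\supp f$ for large $l$. Then $\max(g_l-\delta,0)/(1+\ve_l)$, extended by zero, is a continuous competitor. It lies between $(w-\delta)/(1+\ve_l)$ and $w$. Hence $w$ is continuous.

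(i) By balayage $\omega_w^n$ is carried by $\Gamma$, and by Stokes' theorem its mass is $V$. Lemma \ref{lem:contact}, applied to $w-f$, shows that in any chart
\begin{equation}\label{eq:moll}
dd^c(w*\varrho_r)\to dd^cf\quad\text{almost everywhere on }\Gamma .
\end{equation}
Fatou's lemma and the continuity of the Monge--Amp\`ere operator now give
\[
1_\Gamma(\sigma\omega+dd^cw)^n\geq1_\Gamma(\sigma\omega+dd^cf)^n\qquad(\sigma>1).
\]
For large $\sigma$ the function $f=\max(w,f)$ is $\sigma\omega$-psh. The reverse inequality then follows from the standard estimate $(dd^c\max(a,b))^n\geq1_{\{a\geq b\}}(dd^ca)^n$ for bounded plurisubharmonic functions. Both sides are polynomials in $\sigma$, so they also agree at $\sigma=1$.

(ii) Cover $\supp f$ by finitely many coordinate balls $U_i'$, and take slightly larger balls $U_i\Supset U_i'$, relatively compact in their charts. Choose smooth functions $-1\leq\rho_i\leq0$, equal to $0$ on $U_i'$ and to $-1$ near $\partial U_i$. Given $\delta=1/l$, choose $r<\delta$ with $|w*\varrho_r-w|<\delta/8$ on each $U_i$, and put
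\[
g_i=w*\varrho_r+\delta\rho_i-c_i\quad\text{on }U_i,\qquad \delta/4<c_i<\delta/2 .
\]
For generic constants $c_i$, the sets $\{g_i=0\}$ and $\{g_i=g_{i'}\}$, $i\neq i'$, have measure zero. We have
\[
g_i<w-\tfrac{\delta}{8}\ \text{ on }U_i,\qquad
g_i>w-\tfrac{5\delta}{8}\ \text{ on }U_i',\qquad
g_i<w-\delta\ \text{ near }\partial U_i .
\]
So, near $\partial U_i$, the function $g_i$ lies strictly below $0$ or below some $g_{i'}$.

Take a regularized maximum of $0$ and the $g_i$. If the regularization parameter is small, this is a smooth function on $X$ which lies between $\max(w-\delta,0)$ and $w$. It is $(1+\ve'_l)\omega$-psh with $\ve'_l\to0$. We may also arrange that, outside a set of volume $2^{-l}$, it coincides locally with $0$ or with one of the $g_i$. Divide it by $1+\ve'_l$ to obtain $w_l$.

The Borel--Cantelli lemma and \eqref{eq:moll} show that $dd^cw_l\to dd^cf$ almost everywhere on $\Gamma\cap\{f>0\}$. On $\{f=0\}$ both forms vanish almost everywhere.
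\end{proof}

Completeness provides cut-off functions with small gradient. Finite volume allows us to replace them by functions that are almost plurisubharmonic.

\begin{lem}\label{lem:cutoff}
There are smooth compactly supported functions $h_j$ such that
\[
0\leq h_j\leq j,\qquad dd^ch_j\geq-\omega/j,\qquad j-h_j\to0\ \text{ almost everywhere.}
\]
\end{lem}

\begin{proof}
Fix $j$ and $\tau>0$. Since $X$ is complete and has finite volume, there is a smooth compactly supported $f$ with
\[
0\leq f\leq j^2,\qquad df\wedge d^cf\leq\tau\omega,\qquad\int_X(j^2-f)\,\omega^n\leq\tau .
\]
Let $w$ be its envelope and let $S=\sum_{i=0}^{n-1}\omega_w^i\wedge\omega^{n-1-i}$. The measure $\omega_w^n$ is carried by $\{w=f\}$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
\int_X(f-w)\,\omega^n&=\int_X(f-w)(\omega^n-\omega_w^n)=\int_X d(f-w)\wedge d^cw\wedge S\\
&\leq\frac14\int_X df\wedge d^cf\wedge S\leq\frac{nV\tau}{4}.
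\end{align*}
Put $h_j=w_l/j$, with $w_l$ as in Lemma \ref{lem:env}. If $\tau$ is small and $l$ is large, then $\int_X(j-h_j)\,\omega^n\leq2^{-j}$. These bounds are summable, which gives convergence almost everywhere.
\end{proof}

\section{The strong Morse inequality in finite volume}

After multiplying $\omega$ by a constant, we may assume that $\theta\leq\omega$. Then $\mu_0(\theta)$ is a finite measure. Put
\[
M=\int_X\mu_0(\theta)-\int_X\mu_1(\theta),\qquad e(\ve)=\frac{(1+\ve)^n-1}{n!}\,V .
\]
If $M\leq0$, Theorem \ref{thm:main} follows from \eqref{eq:berman} with $N=X(\theta,0)$. So we assume that $M>0$. Fix $\ve>0$ with $e(\ve)<M$, and write $\eta=\theta-\ve\omega$.

The density of $\mu_0(a)$ increases with the form $a$. We shall also need the following pointwise inequality. If $a\leq A$ and $A,S\geq0$, then
\begin{equation}\label{eq:pointwise}
\mu_0(a+S)-\mu_0(a)\leq\frac{(A+S)^n-A^n}{n!}.
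\end{equation}
To see this, replace $S$ by $tS$ and compare the derivatives in $t$ of the two sides.

The form $\eta$ need not be the curvature of a line bundle, so Theorem \ref{thm:local} does not apply to it. We can nevertheless subtract $\ve\omega$ at a small cost. This step plays the role of the weak transcendental Morse inequality of \cite{WN,To}.

\begin{prop}\label{prop:stable}
For every smooth compactly supported $f\geq0$,
\[
\int_X\mu_0(\eta+dd^cf)\geq M-e(\ve).
\]
\end{prop}

\begin{proof}
Let $w_l$ and $\Gamma$ be as in Lemma \ref{lem:env}. Apply \eqref{eq:q1} with $\psi=w_l$, and then \eqref{eq:pointwise} with $A=\omega_{w_l}$ and $S=\ve\omega$. By Stokes' theorem,
\[
M\leq\int_X\mu_0(\theta+dd^cw_l)\leq\int_X\mu_0(\eta+dd^cw_l)+e(\ve).
\]
The measures $\omega_{w_l}^n/n!-\mu_0(\eta+dd^cw_l)$ are positive. Fatou's lemma on $\Gamma$ therefore gives
\[
\frac V{n!}-\limsup_l\int_X\mu_0(\eta+dd^cw_l)\geq\int_\Gamma\frac{\omega_f^n}{n!}-\int_\Gamma\mu_0(\eta+dd^cf).
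\]
Since $\int_\Gamma\omega_f^n=V$, the proposition follows.
\end{proof}

We now pass from this integral inequality to a singular metric. Recall the viscosity description of $\gamma$-psh functions, for a smooth closed form $\gamma$ \cite[Section 1]{EGZ}. An upper semicontinuous function $v\not\equiv-\infty$ is $\gamma$-psh if and only if $\gamma+dd^cg\geq0$ at $x$ whenever a smooth function $g$ touches $v$ from above at $x$.

\begin{prop}\label{prop:perron}
There is a quasi-plurisubharmonic function $u\leq0$ on $X$ such that
\[
\theta+dd^cu\geq\ve\omega,\qquad\int_{\{u=0\}}\mu_0(\theta)\geq M-e(\ve).
\]
\end{prop}

\begin{proof}
Let $h=h_j$ be given by Lemma \ref{lem:cutoff}. Let $\mathcal S$ be the family of functions $\psi\geq0$ on $X$ that can locally be written as
\[
\psi=\min(h,g_1,\dots,g_m),\qquad m\geq0,
\]
where each $g_i$ is smooth and $\eta+dd^cg_i$ has a negative eigenvalue at every point. This family contains $h$ and is closed under finite minima. The function $v_j=\inf\mathcal S$ is upper semicontinuous and satisfies $0\leq v_j\leq h$. Put $\Gamma_j=\{v_j=h\}$.

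\emph{Step 1: if $g$ touches $v_j$ from above at $x$ and $v_j(x)>0$, then $\eta+dd^cg\geq0$ at $x$.}
Suppose not. After adding $|z-x|^4$ to $g$, we find a small closed ball $B$ around $x$ such that $g>0$ on $B$, the form $\eta+dd^cg$ has a negative eigenvalue throughout $B$, and $g>v_j$ on $\partial B$. By compactness there are $\psi\in\mathcal S$ and $\tau>0$ with $\psi<g-\tau$ on $\partial B$ and $g-\tau>0$ on $B$. Replacing $\psi$ by $\min(\psi,g-\tau)$ on $B$ gives a member of $\mathcal S$ whose value at $x$ is less than $v_j(x)$. This is a contradiction.

If instead $v_j(x)=0$, then $g$ has a local minimum at $x$, so $dd^cg\geq0$ there. Since $\eta\leq\omega$, it follows that $v_j$ is $\omega$-psh on $X$.

\emph{Step 2: the mass of $\Gamma_j$.}
Let $K$ be a compact subset of the open set $X\setminus\Gamma_j$. There is $\psi\in\mathcal S$ with $\psi<h$ on $K$. This function is semiconcave in charts and has compact support. At almost every point, its Alexandrov Hessian equals the Hessian of one of the smooth functions attaining the minimum there. Thus, almost everywhere,
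\[
\mu_0(\eta+dd^c\psi)\leq1_{X\setminus K}\,\mu_0(\eta+dd^ch).
\]
Multiply $\psi$ by a partition of unity and mollify each term. We obtain smooth functions $f_l\geq0$, supported in a fixed compact set, whose complex Hessians are uniformly bounded from above and converge almost everywhere to that of $\psi$. Proposition \ref{prop:stable} and dominated convergence give
\[
\int_{X\setminus K}\mu_0(\eta+dd^ch)\geq M-e(\ve).
\]
Let $K$ increase to $X\setminus\Gamma_j$. We have $\eta+dd^ch\leq\theta+S$, where $S=dd^ch+\omega/j\geq0$. Using \eqref{eq:pointwise} with $a=\theta$ and $A=\omega$, we conclude that
\begin{equation}\label{eq:mass}
\int_{\Gamma_j}\mu_0(\theta)\geq M-e(\ve)-e(1/j).
\end{equation}

\emph{Step 3: the limit $j\to\infty$.}
The functions $u_j=v_j-j\leq0$ are $\omega$-psh, and $u_j=h_j-j$ on $\Gamma_j$. Since $\mu_0(\theta)$ is finite, \eqref{eq:mass} shows that the set of points lying in infinitely many $\Gamma_j$ has $\mu_0(\theta)$-mass at least $M-e(\ve)>0$. The same is true along any subsequence.

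Recall that $h_j-j\to0$ almost everywhere. It follows that $u_j$ does not tend to $-\infty$ locally uniformly. Hence a subsequence converges in $L^1_{loc}$ and almost everywhere to an $\omega$-psh function $u\leq0$, and
\[
\int_{\{u=0\}}\mu_0(\theta)\geq M-e(\ve).
\]

It remains to show that $u$ is $\eta$-psh. Let $g$ touch $u$ from above at $x$. We may assume that $u<g$ elsewhere on a small closed ball $B$ around $x$. Let $x_j$ be a maximum point of $u_j-g$ on $B$. Hartogs' lemma and the convergence in $L^1_{loc}$ give $x_j\to x$ and $u_j(x_j)\to g(x)$. In particular $v_j(x_j)=u_j(x_j)+j>0$ for large $j$. By Step 1, $\eta+dd^cg\geq0$ at $x_j$, and hence at $x$.
\end{proof}

The last step is a peak section construction, as in \cite{Be09}. It uses two known results.

The first is the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 5.1]{D82}. On a complete K\"ahler manifold, consider a line bundle with a singular metric of curvature at least $c\,\omega$, where $c>0$. Then every square integrable $\db$-closed $(n,1)$-form $g$ with values in this bundle can be written as $\db\tau$, with $\|\tau\|^2\leq C_nc^{-1}\|g\|^2$.

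The second is a case of the semicontinuity theorem of Demailly and Koll\'ar \cite{DK}. If plurisubharmonic functions $\varphi_k$ converge in $L^1_{loc}$ to a smooth function $\varphi$, then $e^{-\varphi_k}\to e^{-\varphi}$ in $L^1_{loc}$.

\begin{prop}\label{prop:peak}
Let $u\leq0$ satisfy $\theta+dd^cu\geq\ve\omega$. Let $x\in X(\theta,0)$ be a density point of $\{u=0\}$ with $u(x)=0$. Then $k^{-n}B_k\to\mu_0(\theta)$ at $x$.
\end{prop}

\begin{proof}
Choose coordinates centred at $x$ and a frame of $L$ in which
\[
\phi=\phi_0+O(|z|^3),\qquad\phi_0=\sum\lambda_i|z_i|^2,\quad\lambda_i>0 .
\]
Put $\zeta=\sqrt k\,z$. By Lemma \ref{lem:contact}, the plurisubharmonic functions $\varphi_k(\zeta)=k(\phi+u)(\zeta/\sqrt k)$ converge to $\phi_0$ in $L^1_{loc}(\C^n)$. Hence $e^{-\varphi_k}\to e^{-\phi_0}$ in $L^1_{loc}$.

Let $0\leq\chi\leq1$ be a test function on $\C^n$ which equals one on the unit ball. For fixed $R>1$ and large $k$, the form $\sigma=\chi(\zeta/R)\,d\zeta_1\wedge\dots\wedge d\zeta_n$ is a global $L^k$-valued $n$-form. Solve $\db\tau=\db\sigma$ with the weight $k(\phi+u)$, whose curvature is at least $k\ve\omega$. Since $u\leq0$,
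\[
\|\tau\|^2_{k\phi}\leq\|\tau\|^2_{k(\phi+u)}
\leq\frac{C}{k\ve}\cdot\frac{k}{R^2}\int_{\supp\chi(\cdot/R)}e^{-\varphi_k}
\leq\frac{C'}{R^2}
\]
for large $k$, where $C'$ is independent of $R$.

The form $\tau$ is holomorphic for $|\zeta|<1$. By the submean inequality, its coefficient in the coordinates $\zeta$ is $O(1/R)$ at the origin. Now $B_k(x)$ is the largest pointwise density at $x$ of a unit vector of $H_k$. Testing with $\sigma-\tau\in H_k$, and letting first $k$ and then $R$ tend to infinity, we find that the lower limit of the Lebesgue density of $k^{-n}B_k$ at $x$ is at least
\[
\Bigl(\int_{\C^n}e^{-\phi_0}\Bigr)^{-1}=\frac{\lambda_1\cdots\lambda_n}{\pi^n}.
\]
This is the density of $\mu_0(\theta)$ at $x$. The opposite bound is \eqref{eq:berman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be the set where $k^{-n}B_k$ does not converge to $\mu_0(\theta)$. By \eqref{eq:berman} it is contained in $X(\theta,0)$. Propositions \ref{prop:perron} and \ref{prop:peak} give
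\[
\int_{X\setminus N}\mu_0(\theta)\geq M-e(\ve)
\]
for all small $\ve>0$. Letting $\ve\to0$ proves the bound for $N$. Since $\dim H_k=\int_XB_k$, Fatou's lemma gives \eqref{eq:demailly}.

The required singular metric is $\phi+u$. At a point $x$ with $u(x)=0$, the Lelong number of $u$ vanishes, so $e^{-ku}$ is integrable near $x$ by Skoda's theorem. Add to the weight $k(\phi+u)$ a fixed cut-off of $(n+1)\log|z-x|^2$. For large $k$ the curvature is still at least $\omega$, and the H\"ormander--Demailly estimate shows that $H_k$ generates all $1$-jets at $x$. Suitable quotients of sections are then local coordinates at $x$, and so are algebraically independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sing}]
We may assume that the integral is positive. Let $\omega_Y$ be a K\"ahler form on $Y$. Choose a quasi-plurisubharmonic function $g\leq-1$ which is smooth on $X$ and has logarithmic poles along $Y\setminus X$. For large $C$, the closed positive current
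\[
\omega=T+C\omega_Y-dd^c\log(-g)
\]
restricts to a complete K\"ahler metric on $X$ with $\theta\leq\omega$. Its volume is finite, because non-pluripolar products on a compact K\"ahler manifold have finite mass \cite[Section 1]{BEGZ}. So Theorem \ref{thm:main} applies.

Since $\phi$ is bounded from above, the elements of $H_k$ are locally square integrable on $Y$. They therefore extend to sections of $K_Y\otimes L^k$. By the preceding proof $Y$ is Moishezon, hence projective. On a projective manifold the twist by $K_Y$ does not affect the volume, and \eqref{eq:demailly} gives the result.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:peak} does not use finite volume. Hence the Bergman measures of any unramified covering of $X$ converge almost everywhere above the sets $\{u=0\}$. For a Galois covering this gives \eqref{eq:demailly} with the von Neumann dimension. If the Ricci curvature of $\omega$ is bounded from below, the same proof applies to square integrable sections of $L^k$ in place of $K_X\otimes L^k$.
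\end{rem}

\begin{rem}\label{rem:example}
Theorem \ref{thm:main} fails in infinite volume, even on Stein manifolds and for bounded $\theta$. The following example is modelled on a surface of Sacksteder \cite{Sa}. Put $x_i=\log|z_i|$, and on the trivial bundle over
\[
X=\{z\in(\C^*)^2:\ |x_2|<1/2\}\qquad\text{take}\qquad\phi=x_1^3(1+x_2^2).
\]
The Hessian of $\phi$ in the variables $x$ has determinant $12x_1^4(1-2x_2^2)\geq0$. So $X(\theta,1)$ is empty and $X(\theta,0)=\{x_1>0\}$. Being Stein, $X$ has a complete K\"ahler metric with $-\omega\leq\theta\leq\omega$. However, no Laurent monomial is square integrable against $e^{-k\phi}$ as $x_1\to-\infty$. Since the weight is torus invariant, $H_k=0$ for all $k\geq1$.
\end{rem}

\section{A transcendental Morse inequality}

First observe that, on a Stein manifold $U$, Theorem \ref{thm:local} holds for every smooth closed real $(1,1)$-form in place of $\theta$. Indeed, on a regular sublevel set of a strictly plurisubharmonic exhaustion containing $\supp\psi$, such a form is a real linear combination of finitely many curvature forms. This follows from the vanishing of $H^1(\mathcal O)$ and $H^2(\mathcal O)$. The inequality is homogeneous in $(\theta,\psi)$ and continuous in $\theta$, so we may approximate the coefficients by rational numbers.

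\begin{proof}[Proof of Theorem \ref{thm:trans}]
Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of the Stein open set $U$, and choose $a$ so that $\alpha\geq0$ outside $\{\rho<a\}$. Let $\gamma\leq0$ be a smooth concave non-decreasing function which has a large constant slope on $(-\infty,a]$ and vanishes on $[a+1,\infty)$. Then $\psi=-\gamma(\rho)\geq0$ has compact support in $U$, and
\[
\beta:=\alpha-dd^c\psi=A-B,\qquad A=\alpha+\gamma'(\rho)\,dd^c\rho,\quad B=-\gamma''(\rho)\,d\rho\wedge d^c\rho .
\]
Here $A,B\geq0$ on $X$, and $B$ has rank at most one. Thus $\beta$ has at most one negative eigenvalue at each point. Apply Theorem \ref{thm:local} on $U$, with $q=2$, to $\beta$ and $\alpha=\beta+dd^c\psi$. The two forms agree outside $\{\psi>0\}$, so we get
\begin{equation}\label{eq:euler}
\int_X\mu_0(\alpha)-\int_X\mu_1(\alpha)\leq\int_X\mu_0(\beta)-\int_X\mu_1(\beta)=\frac1{n!}\int_X\beta^n .
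\end{equation}

Put $g=f+\psi$, so that $\beta+dd^cg=\alpha+dd^cf$, and fix a hermitian metric $\omega$ on $X$. For $0<\delta<1$, let $w$ be the largest $(A+\delta\omega)$-psh function with $w\leq g$. It is of class $C^{1,1}$ by \cite{CZ}. The form $A_\delta=A+\delta\omega+dd^cw\geq0$ satisfies $A_\delta^n=0$ on $\{w<g\}$; see \cite{GLu}. On that set
\[
(A_\delta-B)^n=-nA_\delta^{n-1}\wedge B\leq0 .
\]
Almost everywhere on $\{w=g\}$, the form $A_\delta-B$ equals $\alpha+dd^cf+\delta\omega$ and has at most one negative eigenvalue. Therefore
\[
\frac1{n!}\int_X(\beta+dd^cw+\delta\omega)^n\leq\int_X\mu_0(\alpha+dd^cf+\delta\omega).
\]
We have $\min g\leq w\leq\max g$ and $dd^cw\geq-C\omega$, uniformly in $\delta$. By Stokes' theorem and the Chern--Levine--Nirenberg inequalities, the left hand side equals $\frac1{n!}\int_X\beta^n+O(\delta)$. Letting $\delta\to0$ and using \eqref{eq:euler} proves the inequality.

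Suppose finally that the class of $\alpha$ contains no positive current. By Lamari's lemma \cite{La}, there is a Gauduchon metric $\omega'$ with $\int_X\alpha\wedge\omega'^{\,n-1}<0$. Solving a linear elliptic equation, we find $f$ such that $\alpha+dd^cf$ has constant negative trace with respect to $\omega'$. Then $\mu_0(\alpha+dd^cf)=0$, and so $\int_X\mu_0(\alpha)\leq\int_X\mu_1(\alpha)$.
\end{proof}

\end{document}
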